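\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\numberwithin{equation}{section}

\begin{document}

\title{Group gradings on simple Lie and Jordan superalgebras}
\author{Claude}
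\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B70; Secondary 17C70, 17B66, 17B40}
\keywords{Group grading, fine grading, Lie superalgebra of Cartan type, simple Jordan superalgebra, linearly compact superalgebra}

\begin{abstract}
We complete the classification, up to isomorphism, of gradings by arbitrary groups on the finite-dimensional simple Lie and Jordan superalgebras with nonzero odd part over an algebraically closed field of characteristic $0$. We solve the same problem for the infinite-dimensional linearly compact superalgebras in the lists of Kac and Cantarini--Kac. We also prove, in any dimension and any characteristic other than $2$, that a graded-simple Jordan superalgebra with noncommutative support comes from a bilinear form.
\end{abstract}

\maketitle

\section{Introduction}

Group gradings on simple Lie and Jordan algebras are the subject of the monograph \cite{EK}. Their study for superalgebras began with gradings by $\Z$ \cite{K2} and by finite cyclic groups \cite{Ser}. Bahturin, Dos Santos, Hornhardt and Kochetov \cite{BDHK} took up the general problem for the finite-dimensional simple Lie and Jordan superalgebras, classified in \cite{K1,K2}, and solved it for the two series $Q(n)$ and abelian groups. On the Lie side, the work was continued in \cite{DHK}, and the classical superalgebras were finished by Hornhardt and Kochetov \cite{HK} and by Argenti, Kochetov and Yasumura \cite{AKY}. This leaves the four series of Cartan type. On the Jordan side, abelian group gradings are known for $Q(n)$ and for the Kac superalgebra $K_{10}$ \cite{CDM,CDE}, and there are partial results for other matrix types \cite{TT}. Here there is a further difficulty: the support of a grading need not commute, as the algebras of bilinear forms show \cite{BS}.

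In this paper we settle the remaining finite-dimensional cases, for all groups, and then go beyond finite dimension. There are three main results.
\begin{itemize}
\item Bilinear forms are the only source of noncommutative supports on graded-simple Jordan superalgebras (Theorem~\ref{th:comm}). The proof uses only the Jordan identity. It needs no classification, no finiteness condition, and no assumption on the field except that the characteristic is not $2$.
\item We classify the $G$-gradings on the Lie superalgebras $W(n)$, $S(n)$, $\tilde S(n)$, $H(n)$, and on the ten series and five exceptional linearly compact Lie superalgebras of Kac's list \cite{K3} (Theorem~\ref{th:Lie}).
\item We classify the $G$-gradings on all finite-dimensional simple Jordan superalgebras, and on the linearly compact superalgebras $JP(m,n)$, $JCK$ and $JS$ of \cite{CK2} (Theorem~\ref{th:Jordan}).
\end{itemize}
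The last two results are for superalgebras with nonzero odd part. For the superalgebras of vector fields and their Jordan counterparts we also find the fine gradings and their universal groups (Theorem~\ref{th:fine}).

Once the group is known to be abelian, we pass to a maximal reductive group of automorphisms. This device is not new. It is used for forms in \cite{CK1}, following Rudakov, and a similar reduction is used for modular Lie algebras in \cite{McG}. Most of the automorphism groups that we need come from \cite{Ser,GP,CK1}. For the Jordan superalgebras of matrix type we transfer the problem to associative superalgebras, as is done for algebras in \cite{BSZ,EK}, and the answer is in terms of the parameters of \cite{HK}. We do not list the fine gradings for these types.

We now fix the terminology. Except in Section~\ref{se:nonab}, the ground field $\F$ is algebraically closed of characteristic $0$. A superalgebra is \emph{linearly compact} if it is a topological product of finite-dimensional discrete spaces and its multiplication is continuous. This includes all finite-dimensional superalgebras. Automorphisms are continuous and preserve parity, and simplicity refers to closed ideals. Groups are written multiplicatively, with identity $e$.

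\begin{defi}
A \emph{$G$-grading} on a linearly compact superalgebra $A$ is a decomposition $\Gamma: A=\prod_{g\in G}A_g$ into a topological product of closed subsuperspaces such that $A_gA_h\subseteq A_{gh}$. Its \emph{support} is $\{g\mid A_g\ne0\}$. Two $G$-gradings are \emph{isomorphic} if some automorphism carries each component of the first onto the component of the same degree of the second. Two group gradings are \emph{equivalent} if some automorphism carries the nonzero components of the first onto those of the second. A group grading is \emph{fine} if it has no proper refinement that is a group grading.
\end{defi}

If $\dim A<\infty$, these are the usual notions. The \emph{universal group} of $\Gamma$ is generated by the support, subject to the relations $g\cdot h=gh$ for $A_gA_h\ne0$. If $G$ is abelian, then $\widehat G=\operatorname{Hom}(G,\F^\times)$ acts on $A$, with $\chi$ acting on $A_g$ as $\chi(g)$. This action determines $\Gamma$, and every closed invariant subspace is graded, as one sees in the continuous dual $\bigoplus_g A_g^*$.

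\section{The superalgebras and their automorphisms}\label{se:alg}

\subsection{The Lie superalgebras}
We follow the notation of \cite{K1,CK1}. The superalgebra $W(m|n)$ consists of the continuous derivations of $\F[[x_1,\dots,x_m]]\otimes\Lambda(\xi_1,\dots,\xi_n)$. The series $S$, $H$, $K$, $HO$, $KO$ are defined by a volume form, an even symplectic form, an even contact form, an odd symplectic form and an odd contact form, respectively. The extra odd variable of $KO(n|n+1)$ is called $\tau$. A divergence condition defines $SHO\subset HO$ and $SKO(n|n+1;\beta)\subset KO(n|n+1)$. We always take the simple derived subalgebra.

Put $\Xi=\xi_1\cdots\xi_n$. Multiplying the volume form by $1+\mathrm{const}\cdot M$ gives three filtered deformations. They are $\tilde S(n)\subset W(0|n)$ and $SHO^\sim(n|n)\subset HO(n|n)$, with $n$ even and $M=\Xi$, and $SKO^\sim(n|n+1)\subset KO(n|n+1)$, with $n$ odd, $\beta=(n+2)/n$ and $M=\Xi\tau$. The exceptional superalgebras are $E(1|6)$, $E(3|6)$, $E(3|8)$, $E(4|4)$ and $E(5|10)$.

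The finite-dimensional simple Lie superalgebras that are not classical are $W(0|n)$ for $n\ge3$, $S(0|n)$ and $\tilde S(n)$ for $n\ge4$, and $H(0|n)$ for $n\ge5$. In infinite dimension we omit the left-hand sides of the isomorphisms
\begin{gather*}
W(1|1),\,KO(1|2)\cong K(1|2),\qquad HO(2|2),\,SKO(2|3;0)\cong S(2|1),\\
SHO^\sim(2|2)\cong H(2|1),\qquad SKO(2|3;-1)\cong H(2|2).
\end{gather*}
All but the last are recalled in \cite{CK1}. For the last one (cf.\ \cite{LS}), give $x_i,\xi_i,\tau$ the degrees $1,0,1$. Then $\g=SKO(2|3;-1)$ is transitive of depth one, $\dim\g_j=4j+8$, and $\g_0\cong W(0|2)$ acts on $\g_{-1}$ as on half-densities. Thus $\g_0$ preserves the Berezin pairing, and $\g$ embeds in $H(2|2)$, whose components have the same dimensions.

The remaining superalgebras with nonzero odd part are listed in Table~\ref{tab}, each with a reductive group $R$ of automorphisms. The last column is explained in Section~\ref{se:red}.

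\begin{table}[ht]
\footnotesize
\begin{tabular}{|r|l|l|l|}
\hline
 & $\g$ & $R$ & parameters\\
\hline
1 & $W(m|n)$, $S(m|n)\ne S(1|2)$ & $\GL_m\times\GL_n$ & $\kappa\in\cP_m$, $\kappa'\in\cP_n$\\
\hline
2 & $HO(n|n)$, $KO(n|n+1)$, & $\GL_n\times\F^\times$ & $\kappa\in\cP_n$, $c\in G$\\
 & $SHO$, $SKO$ not in rows 7, 8 & & \\
\hline
3 & $\tilde S(n)$ & $\SL_n$ & $\kappa\in\cP_n$; $\det\kappa=e$\\
\hline
4 & $SHO^\sim(n|n)$ & $(X,\lambda)\in\GL_n\times\F^\times$, & $\kappa\in\cP_n$, $c\in G$;\\
 & & $\det X=\lambda^n$ & $\det\kappa=c^n$\\
\hline
5 & $SKO^\sim(n|n+1)$ & $(X,\lambda)\in\GL_n\times\F^\times$, & $\kappa\in\cP_n$, $c\in G$;\\
 & & $\det X=\lambda^{n+1}$ & $\det\kappa=c^{n+1}$\\
\hline
6 & $E(4|4)$ ($r=4$), & $(X,\lambda)\in\GL_r\times\F^\times$, & $\kappa\in\cP_r$, $d\in G$;\\
 & $E(5|10)$ ($r=5$) & $\lambda^2\det X=1$ & $d^2\det\kappa=e$\\
\hline
7 & $E(3|6)$, $E(3|8)$, & $(X,Y)\in\GL_3\times\GL_2$, & $\kappa\in\cP_3$, $\kappa'\in\cP_2$;\\
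 & $SHO(3|3)$ & $\det X\det Y=1$ & $\det\kappa\det\kappa'=e$\\
\hline
8 & $SKO(2|3;1)$ & $(X,Y)\in\GL_2\times\GL_2$, & $\kappa,\kappa'\in\cP_2$;\\
 & & $\det X=\det Y$ & $\det\kappa=\det\kappa'$\\
\hline
9 & $H(2k|n)$, $K(2k+1|n)$ & $\F^\times\cdot(\Sp_{2k}\times\OO_n)$ & $c\in G$, $\kappa\in\cS_{2k}(c)$,\\
 & & & $\kappa'\in\cO_n(c)$\\
\hline
10 & $S(1|2)$ ($r=2$), & $\F^\times\cdot\SO_{2r}$ & $c\in G$, $\kappa\in\cO_{2r}(c)$;\\
 & $E(1|6)$ ($r=3$) & & $\det\kappa=c^r$\\
\hline
\end{tabular}
\smallskip
\caption{The Lie superalgebras of vector fields}\label{tab}
\end{table}

We give $\g$ its principal filtration, with three exceptions. For $S(1|2)$, $SHO(3|3)$ and $SKO(2|3;1)$ we use the degrees $(2|1,1)$, $(2,2,2|1,1,1)$ and $(1,1|0,0,1)$ of the variables. Outside rows 3--5, the filtration comes from a $\Z$-grading $\g=\prod_j\g_j$.

The group $R$ acts as follows. In rows 1, 3 and 9 it acts by linear changes of variables, the contact variable of $K$ being multiplied by the same factor as the bilinear form. In rows 2, 4 and 5, the pair $(X,\lambda)$ acts by $X$ on the $x_i$, by $\lambda(X^t)^{-1}$ on the $\xi_i$, and by $\lambda$ on $\tau$. In row 6, the even part consists of vector fields and the odd part of differential forms in $x_1,\dots,x_r$. The matrix $X$ acts on both by a change of variables, and the odd part is also multiplied by $\lambda$. In rows 7, 8 and 10, the action is determined by the natural action on $\g_{-1}=\F^3\otimes\F^2$, $\F^{2|2}$ and $\F^{2r}$, respectively.

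\subsection{The Jordan superalgebras}\label{ss:Jordan}
The list of \cite{CK2} contains all finite-dimensional simple Jordan superalgebras. Its members with nonzero odd part are the following.

(i) The superalgebra $J(V)=\F1\oplus V$ of a nondegenerate supersymmetric form on a finite-dimensional superspace $V$, with $vw=(v,w)1$.

(ii) The matrix types $M(m|n)^{(+)}$, $Q(n)$, $osp(m|2r)$ and $P(n)$. Each is the superalgebra of symmetric elements of an associative superalgebra $B$ with superinvolution $*$. In the first two cases $B=S\times S^{\mathrm{sop}}$, where $S$ is simple, and $*$ is the exchange. In the other two, $B$ is a matrix superalgebra and $*$ is orthosymplectic or periplectic. We move $M(1|1)^{(+)}\cong D_{-1}$ and $osp(1|2)\cong D_{-2}$ to (iii).

(iii) The superalgebras $K_3=\F e_1\oplus V$ and $D_t=\F e_1\oplus\F e_2\oplus V$, $t\ne0$. Here the $e_i$ are orthogonal idempotents, $V$ is an odd symplectic plane, $e_iv=\frac12v$, and $vw$ equals $(v,w)e_1$ or $(v,w)(e_1+te_2)$, respectively. We omit $D_1$, which is of type (i).

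(iv) The Kac superalgebra $K_{10}$.

(v) The Kantor doubles $JP(m,n)$, and the Cheng--Kac superalgebra $JCK$. For $m=0$ we take $n\ge2$, since $JP(0,1)\cong D_{-1}$. By \cite{CK2}, the Tits--Kantor--Koecher superalgebra $\g$ of $JP(m,n)$ is $H(m|n+3)$ for even $m$ and $K(m|n+3)$ for odd $m$, and that of $JCK$ is $E(1|6)$. The distinguished subalgebra $\s\cong\mathfrak{sl}_2$ is the copy of $\mathfrak{so}_3$ in $\g_0$ that rotates the last three odd variables. The Jordan superalgebra is an eigenspace of a semisimple element of $\s$, and its automorphisms are the restrictions of the automorphisms of $\g$ that fix $\s$ pointwise. Each of them extends uniquely in this way.

(vi) The superalgebra $JS$. Its even part is the algebra $\F[[x]]$, its odd part is $\{\bar f\mid f\in\F[[x]]\}$, and $f\cdot\bar g=\frac12\overline{fg}$, $\bar f\cdot\bar g=f'g-fg'$.

\subsection{Preliminary results}
Let $A$ be a linearly compact superalgebra with a filtration $A=A_{(k_0)}\supseteq A_{(k_0+1)}\supseteq\cdots$ by $\Aut(A)$-invariant open subspaces whose intersection is zero. Let $U$ be the group of automorphisms that act trivially on $\gr A$. An action of an algebraic group on $A$ is \emph{rational} if it is rational on each $A/A_{(k)}$. Reductive groups need not be connected.

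\begin{lemma}\label{le:rigid}
Two rational actions $\rho,\rho'$ of a reductive group $H$ by automorphisms of $A$ that agree on $\gr A$ are conjugate by an element of $U$.
\end{lemma}

\begin{proof}
We have $U=\exp\uu$, where $\uu$ is the Lie algebra of even continuous derivations that map each $A_{(k)}$ into $A_{(k+1)}$. Let $\uu_k$ be the image of $\uu$ in $\operatorname{End}(A/A_{(k)})$. The groups $U_k=\exp\uu_k$ are unipotent algebraic groups, and $U=\varprojlim U_k$.

Let $H$ act on $U_k$ through $\rho$. Then $\rho$ and $\rho'$ define two sections of $U_k\rtimes H\to H$. By Mostow's theorem \cite{Mos} they are conjugate under $U_k$. The set $X_k$ of conjugating elements is a coset of $\exp(\uu_k^H)$. The maps $\uu_{k+1}^H\to\uu_k^H$ are surjective by complete reducibility, hence so are the maps $X_{k+1}\to X_k$. Any element of $\varprojlim X_k$ conjugates $\rho$ to $\rho'$.
\end{proof}

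We call a reductive group $R\subseteq\Aut(A)$, acting rationally, a \emph{Levi group} of $A$ if $\Aut(A)=U\rtimes R$.

\begin{prop}\label{pr:LeviLie}
In each row of Table~\ref{tab}, $R$ is a Levi group of $\g$.
\end{prop}

\begin{proof}
The chosen filtration is $\Aut(\g)$-invariant. This is classical in finite dimension \cite{K1,Ser,GP}, and in infinite dimension it is \cite[Theorem 3.4]{CK1}. By transitivity, a graded automorphism of $\gr\g$ is determined by its restriction to $\gr_{-1}\g$, and this restriction normalizes $\gr_0\g$.

Outside rows 3--5, it follows that $\Aut(\g)$ is the semidirect product of $U$ and the group of automorphisms that preserve the $\Z$-grading. In finite dimension, $R$ is the whole normalizer of $\g_0$ in $\GL(\g_{-1})$, so we are done. In infinite dimension, the group in question is determined in \cite[Proposition 1.2 and Table 1]{CK1}. We have only rewritten it in a form that makes its action on $\g_{-1}$ faithful. For example, in rows 6--8 it is the product of the scalars and the image of $\SL_r$, $\SL_3\times\SL_2$ or $\SL_2\times\SL_2$ in $\GL(\g_{-1})$.

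We treat rows 3--5 directly. Let $R_1=\GL_n$ in row 3 and $R_1=\GL_n\times\F^\times$ in rows 4 and 5. Then $R$ is the stabilizer of the monomial $M$ in $R_1$, so it preserves $\g$. Let $\varphi\in\Aut(\g)$. The normalizer condition gives $\gr\varphi\in R_1$; see \cite[Proposition 1.2(f)]{CK1}. We must show that $\gr\varphi\in R$.

Multiplying $\varphi$ by an element of $R$, we may assume that it acts on each $\gr_j\g$ as $t^j$, for some $t\in\F^\times$. By Lemma~\ref{le:rigid}, after multiplying by an element of $U$, we may also assume that $\varphi$ commutes with $R$.

Write the elements of $HO$ and $KO$ as generating functions. Let $Y$ be the span of the $\partial/\partial\xi_i$ in row 3, the span of the $x_i$ in row 4, and $\F1$ in row 5. It is an irreducible $R$-module of principal degree $-j$, where $j=1,1,2$, respectively. By Pieri's rule, its isotypic component in $W$, $HO$ or $KO$ is $Y\oplus MY$. The elements of $Y$ have zero divergence, but $Y$ does not annihilate $M$. The nonzero elements of $MY$ annihilate $M$ and have nonzero divergence. Hence the isotypic component in $\g$ is $(1+\gamma M)Y$ for some $\gamma\neq0$, and $\varphi$ acts on it as $t^{-j}$.

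Take $y=(1+\gamma M)\,\partial/\partial\xi_1$, $(1+\gamma M)x_1$ or $1+\gamma M$, respectively. Then $[y,y]$ is a nonzero multiple of
\[
\frac{\partial\Xi}{\partial\xi_1}\frac{\partial}{\partial\xi_1},\qquad x_1\frac{\partial\Xi}{\partial\xi_1}\qquad\text{or}\qquad\Xi,
\]
which has principal degree $n-2$. Therefore $t^{-2j}=t^{n-2}$. Since $M$ has degree $n-2+2j$, this says that $\gr\varphi$ fixes $M$.
\end{proof}

\begin{remark}
In row 4, the arXiv version of \cite{CK1} gives the smaller group $\SL_n$. However, the maps $x_i\mapsto\lambda x_i$, $\xi_i\mapsto\xi_i$ multiply both defining forms by constants, so they are automorphisms. We have not used that computation.
\end{remark}

\begin{prop}\label{pr:LeviJordan}
Let $J$ be one of the Jordan superalgebras of \S\ref{ss:Jordan}.
\begin{enumerate}
\item In case \textup{(ii)}, restriction is an isomorphism $\Aut(B,*)\to\Aut(J)$.
\item In case \textup{(iii)}, $\Aut(J)=\SL(V)$, except that $\Aut(D_{-1})=\{X\in\GL(V)\mid\det X=\pm1\}$.
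\item A Levi group of $JP(m,n)$ is $\F^\times\times\Sp_{2k}\times\OO_n$, where $k=\lfloor m/2\rfloor$. A Levi group of $JCK$ is $\F^\times\times\SO_3$.
\item A Levi group of $JS$ is $\F^\times$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The map is injective because $J$ generates $B$. Mart\'inez and Zelmanov \cite{MZ} proved that $B$ is the universal associative special envelope of $J$ for all the types in (ii) except $P(2)$. In these cases every automorphism of $J$ extends to $B$, and the extension commutes with $*$.

The even part of $P(2)$ is $M_2^{(+)}$. Its odd part is the sum of two irreducible bimodules $Y_3$ and $Y_1$, the symmetric and the skew-symmetric matrices. Let $\varphi$ be an automorphism of $P(2)$. Composing with conjugation by some $\operatorname{diag}(X,(X^t)^{-1})$, we may assume that $\varphi=\pm\mathrm{id}$ on $\mathfrak{sl}_2\subset M_2$. Up to a scalar factor, multiplication by the elements of $\mathfrak{sl}_2$ on $Y_3$ is a nontrivial Lie algebra representation $\rho$. The minus sign would give $\varphi\rho(a)\varphi^{-1}=-\rho(a)$ for all $a\in\mathfrak{sl}_2$, which is incompatible with taking commutators. Hence $\varphi$ is trivial on the even part and acts by scalars on $Y_3$ and $Y_1$. These scalars are mutually inverse because $Y_3Y_1\ne0$. So $\varphi$ is conjugation by a block scalar matrix, and this commutes with $*$.

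(2) An automorphism permutes the $e_i$. If it fixes them, it is symplectic on $V$. It can exchange $e_1$ and $e_2$ exactly when $t^2=1$ and its determinant on $V$ is $t$.

(3) Write $\Aut(\g)=U\rtimes R$. Since $\s\subseteq\g_0$, a product $ur$ fixes $\s$ pointwise if and only if both $u$ and $r$ do. An element of $R$ fixes $\s$ pointwise if and only if it preserves the span of the last three odd variables and acts on it by a scalar $\lambda$. Dividing by $\lambda$, we see that these elements form the stated group. This group acts faithfully on $J$, hence on $\gr J$ for the filtration induced from $\g$, while the elements of $U$ act trivially on $\gr J$.

(4) Filter $JS$ by the subspaces $x^k\F[[x]]\oplus\overline{x^k\F[[x]]}$. They are invariant, because the maximal ideal of the even part is invariant. The action of an automorphism on $\gr JS$ is determined by the scalars $\mu$ and $\nu$ by which it multiplies the classes of $x$ and $\bar1$. The relation $\bar x\cdot\bar1=1$ gives $\mu\nu^2=1$. Conversely, each $\nu\in\F^\times$ defines an automorphism $f(x)\mapsto f(\nu^{-2}x)$, $\overline{f(x)}\mapsto\nu\,\overline{f(\nu^{-2}x)}$.
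\end{proof}

\section{Gradings and reductive groups}\label{se:red}

In this section $G$ is abelian. A \emph{morphism} $\widehat G\to R$ is a homomorphism that factors through a morphism of algebraic groups $\widehat{G_0}\to R$, for some finitely generated subgroup $G_0\subseteq G$. Such a morphism defines a $G$-grading on every rational $R$-module. A \emph{quasitorus} is a diagonalizable algebraic group.

\begin{prop}\label{pr:reduction}
Let $R$ be a Levi group of $A$.
\begin{enumerate}
\item The isomorphism classes of $G$-gradings on $A$ correspond bijectively to the $R$-conjugacy classes of morphisms $\widehat G\to R$.
\item Suppose that every group grading on $A$ has commutative support. Then the equivalence classes of fine gradings correspond bijectively to the conjugacy classes of maximal quasitori $Q\subseteq R$, and the universal group is the character group of $Q$.
\end{enumerate}
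\end{prop}

\begin{proof}
(1) Let $\Gamma$ be a $G$-grading. Each $A_{(k)}$ is graded, so $\gr A$ is graded with the same support. Let $\rho$ be the composition $\widehat G\to\Aut(A)\to R$. Choose $k$ such that $R$ acts faithfully on $\gr(A/A_{(k)})$, and let $G_0$ be generated by the support of this finite-dimensional space. Then $\rho$ factors through a morphism of algebraic groups $\widehat{G_0}\to R$. The characters that are trivial on $G_0$ act trivially on $\gr A$, so the support of $\Gamma$ lies in $G_0$.

By Lemma~\ref{le:rigid}, applied to $H=\widehat{G_0}$, the grading $\Gamma$ is isomorphic to the one defined by $\rho$. If two morphisms into $R$ are conjugate in $\Aut(A)$, then projection to $R$ shows that they are conjugate in $R$.

(2) We argue as in \cite[\S1.4]{EK}. By (1), every grading is isomorphic to a coarsening of the eigenspace decomposition $\Gamma_Q$ of a maximal quasitorus $Q\subseteq R$. The automorphisms that act by scalars on the components of a grading $\Gamma$ form a group $D(\Gamma)$. It is the character group of the universal group of $\Gamma$, and by (1) it projects isomorphically onto a quasitorus of $R$.

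If $\Gamma$ refines $\Gamma_Q$, then $D(\Gamma)\supseteq Q$. Hence $D(\Gamma)=Q$ by maximality, and $\Gamma=\Gamma_Q$. Thus $\Gamma_Q$ is fine and has the stated universal group. Finally, $\Gamma_Q$ and $\Gamma_{Q'}$ are equivalent if and only if $Q$ and $Q'$ are conjugate in $\Aut(A)$, that is, in $R$.
\end{proof}

Let $\cP_r$ be the set of multisets of $r$ elements of $G$. For $\kappa\in\cP_r$, write $\kappa(g)$ for the multiplicity of $g$, and put $\det\kappa=\prod_g g^{\kappa(g)}$. For $c\in G$, set
\begin{align*}
\cO_r(c)&=\{\kappa\in\cP_r\mid\kappa(g)=\kappa(cg^{-1})\text{ for all }g\},\\
\cS_r(c)&=\{\kappa\in\cO_r(c)\mid\kappa(g)\text{ is even whenever }g^2=c\}.
\end{align*}
A morphism $\widehat G\to\GL_r$ has an invariant in $\cP_r$, the multiset of degrees of a homogeneous basis of $\F^r$. A morphism $\widehat G\to\F^\times$ is an element of $G$. In rows 9 and 10 of Table~\ref{tab}, $c$ is the element given by the character through which $R$ acts on the bilinear form.

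\begin{lemma}\label{le:param}
For each $R$ in Table~\ref{tab}, these invariants define a surjection from the set of conjugacy classes of morphisms $\widehat G\to R$ onto the set of parameters in the last column. Each parameter has one preimage, except in row 10, where $(c,\kappa)$ has two preimages if no $g\in\kappa$ satisfies $g^2=c$.
\end{lemma}

\begin{proof}
In rows 1--8, $R$ is the kernel of a character of a product $R_1$ of general linear groups. Morphisms into $R_1$ are classified by the multisets of degrees, and the image lies in $R$ exactly when the stated relation holds. Since $R_1=R\,Z(R_1)$, conjugacy under $R$ and under $R_1$ are the same.

In row 9, a morphism is a grading on a symplectic space and on an orthogonal space such that $V_g$ is orthogonal to $V_h$ unless $gh=c$. If $g^2\ne c$, the spaces $V_g$ and $V_{cg^{-1}}$ are dual and totally isotropic. If $g^2=c$, the form on $V_g$ is nondegenerate. So the dimensions determine the graded space up to isometry, and the possible dimensions are those stated.

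In row 10, $R$ has index $2$ in $\F^\times\cdot\OO_{2r}$. It consists of the elements whose determinant is the $r$-th power of their multiplier, which gives $\det\kappa=c^r$. A conjugacy class under $\F^\times\cdot\OO_{2r}$ splits into two $R$-classes exactly when the centralizer lies in $R$. This centralizer is generated by the scalars, some general linear groups, and the groups $\OO(V_g)$ with $g^2=c$. It lies in $R$ if and only if all these $V_g$ vanish.
\end{proof}

\section{Nonabelian gradings on Jordan superalgebras}\label{se:nonab}

In this section $\F$ is any field of characteristic different from $2$, and $G$ is any group. Until Corollary~\ref{co:comm} there is no topology, and gradings are direct sums. A graded superalgebra $J$ is \emph{graded-simple} if $J^2\ne0$ and its only graded ideals are $0$ and $J$. A \emph{graded field} is a commutative associative unital graded algebra in which every nonzero homogeneous element is invertible.

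\begin{thm}\label{th:comm}
Let $J$ be a $G$-graded-simple Jordan superalgebra whose support contains two elements that do not commute. Then $J$ is unital and $J=C\oplus V$, where $C$ is a graded field contained in the even center of $J$, and $V$ is a graded $C$-submodule with $VV\subseteq C$. In particular, if the center of $J$ is $\F$, then $J$ is the Jordan superalgebra of a supersymmetric bilinear form.
\end{thm}

We first prove three lemmas for an arbitrary $G$-graded Jordan \emph{algebra} $J$. They assert multilinear identities in elements of prescribed degrees. Applied to the Grassmann envelope, they therefore hold in superalgebras, with the usual signs.

Let $L_a$ denote multiplication by $a$. We use the standard identities \cite{Jac}
\begin{gather}
[L_a,L_{bc}]+[L_b,L_{ca}]+[L_c,L_{ab}]=0,\label{J1}\\
L_{(ab)c}+L_aL_cL_b+L_bL_cL_a=L_{ab}L_c+L_{bc}L_a+L_{ca}L_b,\label{J2}
\end{gather}
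and the fact that $[L_a,L_b]$ is a derivation. For $z\in J$, put
\[
N(z)=\{y\in J\mid L_{zy}=L_zL_y=L_yL_z\}.
\]
This is a subalgebra. Indeed, let $a,d\in N(z)$. Then \eqref{J1} gives $[L_z,L_{ad}]=0$, identity \eqref{J2} for the triple $(a,z,d)$ gives $L_{(az)d}=L_{ad}L_z$, and $(az)d=z(ad)$.

From now on all elements are homogeneous. The degrees of $a,b,c$ are $\alpha,\beta,\gamma$. We write $a\sim b$ if $\alpha\beta=\beta\alpha$, and $a\perp b$ otherwise. Since $ab=ba$ lies in $J_{\alpha\beta}\cap J_{\beta\alpha}$, the relation $a\perp b$ implies $ab=0$.

\begin{lemma}\label{le:basic}
Let $a\perp b$.
\begin{enumerate}
\item If $c\sim a$ and $c\sim b$, then $L_cL_aL_b=L_aL_bL_c=L_{ac}L_b=L_aL_{bc}$.
\item If $c\perp a$, then $L_bL_aL_c=0$ and $a\in N(bc)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $ab=(bc)a=0$. Identity \eqref{J1}, and identity \eqref{J2} for $(b,c,a)$, become
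\begin{align*}
L_aL_{bc}+L_bL_{ca}&=L_{ca}L_b+L_{bc}L_a,\\
L_cL_aL_b+L_bL_aL_c&=L_{ca}L_b+L_{bc}L_a.
\end{align*}
On each side the first operator has degree $\alpha\beta\gamma$, and the second has the different degree $\beta\alpha\gamma$. So we may equate them separately. This gives $L_aL_{bc}=L_{ac}L_b=L_cL_aL_b$ and $L_bL_aL_c=L_{bc}L_a$. Exchange $a$ and $b$ in the last equation.

(2) Now $ab=ac=0$, and the same two identities give
\[
[L_a,L_{bc}]=0,\qquad L_{(bc)a}+L_bL_aL_c+L_cL_aL_b=L_{bc}L_a.
\]
By the symmetry between $b$ and $c$, it suffices to prove $L_bL_aL_c=0$. Suppose that $b(a(ct))\ne0$, where $t$ has degree $\theta$. Then $t\sim c$ and $ct\sim a$, so $t\perp a$. Applying the second identity to $t$, we get
\[
t(a(bc))+b(a(ct))+c(a(bt))=0.
\]
Hence one of the outer terms is nonzero and has the same degree as the middle one. By the symmetry between $c$ and $t$, we may assume that it is $c(a(bt))$. Writing the two terms as $(a(tc))b$ and $(a(tb))c$, we get $\alpha\theta\gamma\beta=\alpha\theta\beta\gamma$. So $\gamma$ commutes with $\beta$. It also commutes with $\theta$, and with $\alpha\theta\beta$ because $c(a(bt))\ne0$. Thus $c\sim a$, a contradiction.
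\end{proof}

\begin{lemma}\label{le:aJ}
If $a\perp b$ and $a\perp c$, then $aJ\subseteq N(bc)$.
\end{lemma}

\begin{proof}
Consider a product $as$. We may assume $b\sim c$ and $s\sim a$. If $s\perp b$ and $s\perp c$, then $a$ and $s$ lie in the subalgebra $N(bc)$. Otherwise we may assume $s\sim b$, so that $as\perp b$. If also $as\perp c$, apply Lemma~\ref{le:basic}(2).

There remains the case $as\sim c$. Then $s\perp c$, and hence $bs\perp c$. Also $bs\perp a$ and $as\perp bc$. Using Lemma~\ref{le:basic}(1) twice and then Lemma~\ref{le:basic}(2), we find
\begin{align*}
L_{as}L_{bc}&=L_{as}L_bL_c=L_aL_{bs}L_c=0,\\
L_{bc}L_{as}&=L_cL_bL_{as}=L_cL_{bs}L_a=0.
\end{align*}
Since $(as)(bc)=0$, this shows that $as\in N(bc)$.
\end{proof}

\begin{lemma}\label{le:central}
Suppose that each of $a,d$ is $\perp$ to each of $b,c$. Then $w=(ad)(bc)$ is central, that is, $[L_s,L_w]=0$ for all $s\in J$.
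\end{lemma}

\begin{proof}
Put $z=bc$ and $y=ad$. By the previous two lemmas, $N(z)$ contains $a$, $d$, $y$, $as$ and $ds$. In particular, $w=(za)d$ and $(za)s=z(as)$. By \eqref{J1},
\begin{align*}
[L_s,L_w]&=-[L_{za},L_{ds}]-[L_d,L_{z(as)}]\\
&=-L_z\bigl([L_a,L_{ds}]+[L_d,L_{as}]\bigr)=L_z[L_s,L_y].
\end{align*}
By symmetry, we also have $[L_s,L_w]=L_yD$, where $D=[L_s,L_z]$.

On the other hand, $L_w=L_zL_y$, so $[L_s,L_w]=DL_y+L_z[L_s,L_y]$. Comparing this with the first formula, we get $DL_y=0$. The derivation $D$ satisfies $D(y)=s(zy)-z(sy)=0$, because $y\in N(z)$. Hence $D$ commutes with $L_y$, and $[L_s,L_w]=L_yD=DL_y=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:comm}]
We now take elements homogeneous also for the parity. We suppress the signs, which play no role. By graded simplicity, $aJ\ne0$ for every homogeneous $a\ne0$.

\smallskip
\emph{Step 1: some element $w$ of Lemma~\ref{le:central} is nonzero.}
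Suppose that they all vanish. We claim that, for $a\perp b$,
\begin{equation}\label{eq:van}
L_sL_aL_b=0\quad\text{unless $s\sim a$ and $s\sim b$.}
\end{equation}
For $s\perp a$ this is Lemma~\ref{le:basic}(2). Let $s\sim a$ and $s\perp b$, and suppose $a(bt)\ne0$, so that $t\perp a$. If $t\perp s$, then $s(a(bt))=(sa)(bt)$, because $a\in N(bt)$, and this is one of the elements $w$. If $t\sim s$, then $s(a(tb))=a(t(sb))=0$ by Lemma~\ref{le:basic}(1). This proves \eqref{eq:van}.

Let $P$ be the sum of the images of the operators $L_aL_b$ with $a\perp b$. It is a graded ideal, by \eqref{eq:van} and Lemma~\ref{le:basic}(1). Suppose that $L_{s'}L_sL_aL_b\ne0$. Then $s\sim a$ and $s\sim b$, so this operator equals both $L_{s'}L_aL_bL_s$ and $L_{s'}L_{as}L_b$. By \eqref{eq:van}, $s'\sim a$ and $s'\sim as$, whence $s'\sim s$. Thus $L_{s'}L_sP=0$ whenever $s'\perp s$. If $P=J$, this forces $P=0$. So $P=0$ in any case.

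Choose $a\ne0$ such that the span $M$ of all $m\perp a$ is nonzero. We have $MJ\subseteq M+MM$. Identity \eqref{J2} for $(m,m',s)$, applied to $t$, expresses $((mm')s)t$ as an element of $MJ+(MM)J$. Hence $I=M+MM+(MM)J$ is a nonzero graded ideal, and $I=J$. But $aM=0$, and $a(MM)=0$ because $P=0$. By Lemma~\ref{le:basic}(2), $L_aL_z=L_{az}=0$ for all $z\in MM$. So $aJ=0$, a contradiction.

\smallskip
\emph{Step 2: the center.}
Let $w\ne0$ be homogeneous and central. The kernel and the image of $L_w$ are graded ideals, so $L_w$ is bijective. It follows that $w$ is even, for otherwise $L_w^2=0$. It also follows that $L_w^{-1}(w)$ is an identity element, that $w$ is invertible, and that the degree of $w$ commutes with the support of $J$. So the homogeneous central elements span a graded field $C$, whose support $H$ is a subgroup commuting with the support of $J$.

Choose $w=(ad)(bc)\ne0$ as in Lemma~\ref{le:central}. We have $w=(a(bc))d=(b(ad))c$. Replacing $a$ by $w^{-1}a(bc)$ and $b$ by $w^{-1}b(ad)$ simultaneously, we may assume that
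\[
ad=1,\qquad bc=1.
\]
Then $a,d,b,c$ have degrees $\alpha,\alpha^{-1},\beta,\beta^{-1}$, with $\alpha\beta\ne\beta\alpha$.

\smallskip
\emph{Step 3: $aJ\subseteq Ca+C$, and likewise for $b$, $c$ and $d$.}
Let $s\sim a$. If $s\perp b$, then $as=(as)(bc)\in C$ by Lemma~\ref{le:central}. If $s\sim b$, then Lemma~\ref{le:basic}(1) gives
\begin{equation}\label{eq:as}
as=s(a(bc))=a(b(cs)).
\end{equation}
Here $b(cs)=(ad)(b(cs))\in C$, again by Lemma~\ref{le:central}, so $as\in Ca$. The other three cases are symmetric.

\smallskip
\emph{Step 4: the decomposition.}
Put $J_H=\bigoplus_{g\in H}J_g$ and
\[
V=\{s\in J_H\mid cs=0\}\oplus\bigoplus_{g\notin H}J_g.
\]
Comparing degrees in Step 3, we get $cJ_H=Cc$. Hence $J=C\oplus V$. Each of $a,b,c,d$ multiplies $V$ into $C$. On $J_g$ with $g\notin H$, this follows from Step 3 by comparing degrees. If $s\in J_H$ and $cs=0$, then \eqref{eq:as} and its symmetric versions give first $as=ds=0$ and then $bs=0$.

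Let $s,t\in V$. Identity \eqref{J2} for $(s,t,a)$, applied to $d$, reads
\[
st=((st)a)d+s(a(td))+t(a(sd))-(ta)(sd)-(as)(td).
\]
The first term on the right lies in $C+Cd$ by Step 3, and the others lie in $C$. So $st\in C+Cd$. Using $b,c$ in place of $a,d$, we also get $st\in C+Cc$. The cosets $H$, $\alpha^{-1}H$ and $\beta^{-1}H$ are distinct, so $st\in C$.
\end{proof}

\begin{cor}\label{co:comm}
Let $\F$ be algebraically closed, and let $J$ be a simple linearly compact Jordan superalgebra that is not the superalgebra of a bilinear form. Then the support of every group grading on $J$ generates an abelian group.
\end{cor}

\begin{proof}
Suppose not. The homogeneous elements span a dense subalgebra. The above proof applies to it if the ideals $P$ and $I$ are replaced by their closures. Step 2 remains valid, because continuous maps of linearly compact spaces have closed images. The same argument shows that the center of $J$ is a field. It is linearly compact, so it has a proper open ideal, and therefore it equals $\F$. Step 4 now gives $J=\F1\oplus\overline V$ with $\overline V\,\overline V\subseteq\F1$, contrary to the hypothesis.
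\end{proof}

\section{Gradings on the simple superalgebras}

We return to an algebraically closed field of characteristic $0$.

\begin{thm}\label{th:Lie}
Let $\g$ be a Lie superalgebra from Table~\ref{tab}. The support of every group grading on $\g$ generates an abelian group. For an abelian group $G$, the isomorphism classes of $G$-gradings on $\g$ correspond bijectively to the parameters in the last column of the table, with one exception: in row 10, the parameter $(c,\kappa)$ gives two classes if no $g\in\kappa$ satisfies $g^2=c$.
\end{thm}

\begin{proof}
The proof of \cite[Proposition 1.12]{EK}, which is valid for superalgebras, shows that homogeneous elements $y_1,\dots,y_r$ with $[y_1,[y_2,\dots,[y_{r-1},y_r]\dots]]\ne0$ have pairwise commuting degrees. Fix $h$ in the support. The brackets of this form with $y_r\in\g_h$ span a dense subspace, by simplicity. Hence every element of the support is a product of elements that commute with $h$. This proves the first assertion. The second follows from Propositions~\ref{pr:LeviLie} and~\ref{pr:reduction} and Lemma~\ref{le:param}.
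\end{proof}

The gradings themselves can be read off from the action of $R$. In rows 1--5 and 9, one simply assigns degrees to the variables. For instance, in rows 2, 4 and 5 we have $\deg x_i=g_i$, $\deg\xi_i=cg_i^{-1}$ and $\deg\tau=c$, where $\kappa=\{g_1,\dots,g_n\}$.

\begin{ex}
The even part of $E(5|10)$ consists of the divergence-free vector fields in five variables, and its odd part consists of the closed $2$-forms. Every $G$-grading is isomorphic to one with $\deg x_i=g_i$ and $\deg(dx_i\wedge dx_j)=d\,g_ig_j$, where $d^2=(g_1\cdots g_5)^{-1}$. The multiset $\{g_i\}$ and the element $d$ are complete invariants. As for $Q(n)$ in \cite{BDHK}, a square root controls the passage from the even part to the whole superalgebra.
\end{ex}

\begin{thm}\label{th:Jordan}
Let $J$ be a Jordan superalgebra from \S\ref{ss:Jordan}, and let $G$ be any group.
\begin{enumerate}
\item If $J=J(V)$ with $\dim V=(m|2r)$, then $V$ is graded in every $G$-grading. The multisets of degrees of its even and odd parts give a bijection from the isomorphism classes of $G$-gradings onto $\cO_m(e)\times\cS_{2r}(e)$. (These sets are defined in the same way for nonabelian $G$.)
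\end{enumerate}
In all other cases the support generates an abelian group. For abelian $G$, the isomorphism classes of $G$-gradings correspond bijectively to:
\begin{enumerate}
\setcounter{enumi}{1}
\item the isomorphism classes of $G$-gradings on $(B,*)$, by restriction, if $J$ is of matrix type; these are listed in \cite{HK};
\item the multisets $\{g,g^{-1}\}$ for $K_3$ and for $D_t$ with $t\ne\pm1$, and the multisets $\{g,h\}$ with $(gh)^2=e$ for $D_{-1}$;
\item the classes listed in \cite[Theorem 3.5]{CDE} for $K_{10}$;
\item the triples $(d,\kappa,\kappa')\in G\times\cS_{2k}(e)\times\cO_n(e)$ for $JP(m,n)$, where $k=\lfloor m/2\rfloor$;
\item the pairs $(d,\kappa')\in G\times\cO_3(e)$ with $\det\kappa'=e$ for $JCK$;
\item the elements $d\in G$ for $JS$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) For $u,v,w\in V$ we have $(uv)w-u(vw)=(u,v)w-(v,w)u$. Since $\dim V\ge2$, the associators of $J$ span $V$. So $V$ is graded and invariant under automorphisms. The identity element has degree $e$. Hence a grading on $J$ is the same as a grading on $V$ in which $V_g$ is orthogonal to $V_h$ unless $gh=e$. The argument for row 9 in Lemma~\ref{le:param}, with $c=e$, classifies such gradings and does not use the commutativity of $G$.

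In the other cases the support commutes by Corollary~\ref{co:comm}, and this reduces (4) to \cite{CDE}. For a finite-dimensional superalgebra, with or without a superinvolution, the classes of $G$-gradings are the conjugacy classes of morphisms from $\widehat G$ to the automorphism group. So (2) and (3) follow from Proposition~\ref{pr:LeviJordan}(1),(2). Statements (5)--(7) follow from Proposition~\ref{pr:LeviJordan}(3),(4) and Proposition~\ref{pr:reduction}. The morphisms are counted as in Lemma~\ref{le:param}. For (6), note that $\OO_3=\SO_3\times\{\pm1\}$, so no class splits.
\end{proof}

In (5) and (6), the grading is restricted from the Tits--Kantor--Koecher superalgebra. There the last three odd variables have degree $d$, the contact variable (if present) has degree $d^2$, and the others have degrees $dg$ with $g\in\kappa$ or $g\in\kappa'$. In (7), $\deg\bar1=d$ and $\deg x=d^{-2}$.

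Theorems~\ref{th:Lie} and~\ref{th:Jordan}, together with \cite{HK,AKY} for the classical Lie superalgebras, classify the gradings by arbitrary groups on every finite-dimensional simple Lie or Jordan superalgebra with nonzero odd part. We finish with the fine gradings.

\begin{thm}\label{th:fine}
Up to equivalence, the fine gradings and their universal groups are as follows.
\begin{enumerate}
\item Each superalgebra in rows 1--8 of Table~\ref{tab} has exactly one, with group $\Z^{\operatorname{rank}R}$.
\item $H(2k|n)$ and $K(2k+1|n)$ have one for each decomposition $n=q+2s$ with $q,s\ge0$. Its group is $\Z^{k+s+1}\times\Z_2^{\max(q-1,0)}$.
\item $S(1|2)$ has two, with groups $\Z^3$ and $\Z\times\Z_2^2$. The superalgebra $E(1|6)$ has three, with groups $\Z^4$, $\Z^2\times\Z_2^2$ and $\Z\times\Z_2^4$.
\item $JP(m,n)$ has one for each decomposition $n=q+2s$. Its group is $\Z^{\lfloor m/2\rfloor+s+1}\times\Z_2^q$.
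\item $JCK$ has two, with groups $\Z^2$ and $\Z\times\Z_2^2$. The superalgebra $JS$ has one, with group $\Z$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{pr:reduction}(2), we have to list the maximal quasitori of $R$.

(1) Every quasitorus is conjugate into the diagonal subgroup of $R$. This subgroup is a torus, since each relation in the table is given by a primitive character.

(2) Choose a basis consisting of $k$ symplectic pairs, $s$ hyperbolic pairs and $q$ orthonormal vectors. Let $Q_q$ be the group of the elements of $R$ that are diagonal in this basis. By the proof of Lemma~\ref{le:param}, every quasitorus is conjugate into some $Q_q$. The character group of $Q_q$ is generated by the multiplier $c$, one element for each of the $k+s$ pairs, and $d_1,\dots,d_q$, with the defining relations $d_i^2=c$. This is the stated group. The basis vectors have distinct weights, so $Q_q$ is its own centralizer and hence is maximal. Different values of $q$ give nonisomorphic groups.

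(3) Now $k=0$ and $q$ is even, and we intersect $Q_q$ with $\F^\times\cdot\SO_{2r}$. This adds the relation $d_1\cdots d_q=c^{q/2}$. For $q=2$ it forces $d_1=d_2$, and the group is conjugate to a proper subgroup of $Q_0$. For $q=0,4,6$ the weights remain distinct, and we obtain the stated groups. Each $Q_q$ is normalized by a reflection, so its conjugacy class does not split.

(4), (5) The argument of (2), with $c=e$, gives the maximal quasitori of $\Sp_{2k}\times\OO_n$. Those of $\SO_3$ are the maximal torus and the Klein four-group. It remains to multiply by the factor $\F^\times$ in Proposition~\ref{pr:LeviJordan}.
\end{proof}

\end{document}
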